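# A short proof of existence of minimizers and of the phase diagram for the Bogoliubov–Bose–Hubbard functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokrzański and Napiórkowski proved that the Bogoliubov–Bose–Hubbard free energy functional has minimizers, and described them at low and high temperature. Their proof introduces a cutoff and removes it by three separate arguments. We give a short, self-contained proof of all three of their main theorems. In the variables $\sqrt{\gamma+1/2\pm\alpha}$, existence follows from the direct method in $L^2$, for all temperatures and both ensembles at once. As a by-product, we show that there is a single critical temperature, as they conjectured, but that it is strictly larger than the value they proposed.

## 1. Setting and results

Integrals are over $\mathbb T^3=[-\pi,\pi]^3$ with normalized measure. Functions are real and measurable, and pointwise statements about them hold almost everywhere. Let
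$$\varepsilon(p)=2\sum_{j=1}^3(1-\cos p_j)\in[0,12].$$

A *state* is a triple $(\gamma,\alpha,r)$ with
$$\gamma\in L^1,\qquad \gamma\ge0,\qquad \alpha^2\le\gamma(1+\gamma),\qquad r\ge 0 .$$
The number $r$ is the condensate density, written $\rho_0$ in [MN]. We call a state *normal* if $r=0$ and *condensed* if $r>0$. Put
$$n=\int\gamma,\qquad m=\int\alpha,\qquad \rho=n+r,\qquad \beta=\sqrt{(\gamma+\tfrac12)^2-\alpha^2}.$$
The entropy is
$$S=\int\sigma(\beta-\tfrac12),\qquad \sigma(N)=(1+N)\ln(1+N)-N\ln N .$$
For $U>0$, $T\ge0$ and $\mu\in\mathbb R$, the Bogoliubov–Bose–Hubbard functional is
$$\mathcal F=K-\mu\rho+UW,\qquad K=K(\gamma,\alpha)=\int\varepsilon\gamma-TS,$$
where
$$W=\tfrac12m^2+n^2+rm+2rn+\tfrac12r^2=\rho^2-r^2+\tfrac12(r+m)^2. \tag{1}$$

The *grand canonical problem* is to minimize $\mathcal F$ over all states. The *canonical problem* is to minimize it over states of a given density $\rho\ge0$, in which case the term $-\mu\rho$ is an irrelevant constant.

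For $E>0$, let $b_T(E)=(e^{E/T}-1)^{-1}$ if $T>0$, and let $b_0(E)=0$. Define
$$J(T,\theta)=\int b_T(\varepsilon+\theta),\qquad \theta\ge0 .$$
Since $b_T(E)\le T/E$ and $1/\varepsilon\in L^1(\mathbb T^3)$, the function $J$ is finite and continuous. It increases strictly from $0$ to $\infty$ in $T$. For $T>0$ it decreases strictly to $0$ in $\theta$.

**Theorem A.** *Let $U>0$ and $T\ge0$. Consider the grand canonical problem with any $\mu\in\mathbb R$, or the canonical problem with any $\rho\ge0$.*

- **(a)** *A minimizer exists.*
- **(b)** *There is at most one normal minimizer, and it has $\alpha=0$. If $T=0$, it is the vacuum $(0,0,0)$. If $T>0$ and the problem is grand canonical, it has $\gamma>0$.*
- **(c)** *Every condensed minimizer has $\alpha<0$ and $\gamma>0$.*
- **(d)** *Every grand canonical minimizer is condensed if $J(T,0)<\mu/(2U)$. Every canonical minimizer is condensed if $J(T,0)<\rho$.*
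- **(e)** *The grand canonical minimizer is normal and unique if $\mu\le0$, or if $\mu>0$ and $J(T,\mu+U)\ge\mu/(2U)$. The canonical minimizer is normal and unique if $J(T,2U\rho)\ge\rho$.*

This contains the three main theorems of [MN].

- Their Theorem 1 asserts existence, uniqueness for $\mu\le0$, and the equivalence $r=0\iff\alpha\equiv0$ for minimizers. These are (a), (e), and (b) together with (c).
- Their Theorem 2 is the grand canonical phase diagram. Its items (1), (3) and (5) follow from (e) and (b). Its items (2) and (4) follow from (d) and (c). In particular, since $J(0,0)=0$, every ground state with $\mu>0$ is superfluid, whatever the value of $U$. Their item (5) assumes $J(T,4\mu+2U)>\mu/(2U)$, which is more restrictive than the hypothesis in (e).
- Their Theorem 3 is the canonical case of (a), (d) and (e).

It is conjectured in [MN, §2.2] that there is one critical temperature, given by $J(T,0)=\rho$ or $J(T,0)=\mu/(2U)$, respectively. The next theorem shows that the first assertion is true and the formula is false. It is not used in the proof of Theorem A.

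**Theorem B.** *Fix $U>0$. Let $\nu=\rho>0$ in the canonical problem, and $\nu=\mu/(2U)>0$ in the grand canonical problem. Define $T_1$ by $J(T_1,0)=\nu$. There is $T_c\in(T_1,\infty)$ such that all minimizers are condensed for $T<T_c$, and the minimizer is normal and unique for $T>T_c$. The condensate density stays bounded away from zero as $T\uparrow T_c$.*

### Previous work

The continuum version of the functional goes back to Critchley and Solomon [CS]. Napiórkowski, Reuvers and Solovej proved existence of its minimizers and of a phase transition [NRS1]. In the dilute limit they found a first-order transition above the critical temperature of the ideal gas [NRS2]. Oldenburg [O] simplified the continuum existence proof at $T=0$. On the lattice, the zero-temperature problem was studied numerically in [G]. To my knowledge, [MN] gives the only earlier proof of the lattice theorems.

The main obstacle is that a minimizing sequence is only known to be bounded in $L^1$, so it might concentrate. The papers [NRS1], [O] and [MN] all deal with this by imposing a pointwise cutoff on $\gamma$. The proof in [MN] minimizes in two stages and derives Euler–Lagrange inequalities for the cutoff problem. It then removes the cutoff separately for $T>0$ with a condensate, for $T>0$ without one, and for $T=0$. Finally, the three arguments are adapted to the canonical problem.

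### What is new

We use the variables $x=\sqrt{\gamma+1/2+\alpha}$, $y=\sqrt{\gamma+1/2-\alpha}$ and the total density $\rho$. The proof rests on two observations.

1. $K$ is convex in $(x,y)\in L^2\times L^2$.
2. $W$ depends only on $\rho$, $\|x\|_2$ and $\|y\|_2$, and it is nondecreasing in both norms when $\alpha\le0$.

Hence passing to a weak limit cannot raise the free energy. Existence then needs no cutoff, no Euler–Lagrange equations and no distinction between regimes. The rest of Theorem A comes essentially from one trial state and one completed square. The only external results used are textbook facts about convergence in $L^2$.

Several ingredients have precedents. The quantities $x^2$ and $y^2$ are the usual quadrature variances of a Gaussian state, and $xy\ge1/2$ is the uncertainty relation. The idea of moving concentrated mass into the condensate appears in [NRS1, MN]; here it happens automatically in the weak limit. Linearizing at a minimizer is standard in Hartree–Fock theory (see [BLS]). The completed square in Section 5 is a form of Bogoliubov's diagonalization [Bo].

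## 2. The change of variables

The function $\sigma$ is continuous, strictly increasing and strictly concave on $[0,\infty)$, with $\sigma(0)=0$ and $\sigma'(N)=\ln(1+1/N)$. Consequently, for $E>0$ and $T\ge0$,
$$N\mapsto EN-T\sigma(N)\quad\text{has the unique minimizer } N=b_T(E)\text{ on }[0,\infty). \tag{2}$$
We also use the bounds
$$0\le\beta-\tfrac12\le\gamma,\qquad \sigma(N)=\ln(1+N)+N\ln(1+1/N)\le N+1 .$$

Set
$$x=\sqrt{\gamma+\tfrac12+\alpha},\qquad y=\sqrt{\gamma+\tfrac12-\alpha},$$
so that
$$\gamma=\tfrac12(x^2+y^2-1),\qquad \alpha=\tfrac12(x^2-y^2),\qquad \beta=xy .$$
This maps the admissible pairs $(\gamma,\alpha)$ bijectively onto the closed convex set
$$\mathcal C=\{(x,y)\in L^2\times L^2:\ x,y\ge0,\ xy\ge\tfrac12\}.$$

**Lemma.** *As a function of $(x,y)$,*
$$K=\int\Big[\tfrac12\varepsilon\,(x^2+y^2-1)-T\sigma(xy-\tfrac12)\Big]$$
*is convex and norm continuous on $\mathcal C$.*

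*Proof.* Let $h(t)=\sigma(e^t-\frac12)$ for $t\ge-\ln2$. For $\beta=e^t>\frac12$,
$$h'(t)=\beta\ln\frac{\beta+1/2}{\beta-1/2}=\sum_{k\ge0}\frac{(2\beta)^{-2k}}{2k+1}.$$
This is positive and decreasing in $t$, so $h$ is increasing and concave. Therefore $\sigma(xy-\frac12)=h(\ln x+\ln y)$ is concave in $(x,y)$. Since $\varepsilon\ge0$, it follows that $K$ is convex.

For continuity, note that $0\le\sigma(xy-\frac12)\le xy+\frac12$ and that $\varepsilon$ is bounded. Every $L^2$-convergent sequence has a subsequence that converges almost everywhere and is dominated by an $L^2$ function [Br, Theorem 4.9]. Dominated convergence finishes the proof. ∎

Write $X=\int x^2$ and $Y=\int y^2$. Then
$$m=\tfrac12(X-Y),\qquad r=\rho+\tfrac12-\tfrac12(X+Y),\qquad r+m=\rho+\tfrac12-Y .$$
A state is thus the same as a triple $(x,y,\rho)$ with $(x,y)\in\mathcal C$ and $X+Y\le2\rho+1$. By (1), $W$ is a quadratic polynomial in $(X,Y,\rho)$, and
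$$\boxed{\ \partial_XW=r,\qquad \partial_YW=-m.\ } \tag{3}$$
We also record that $n+m=X-\frac12\ge-\frac12$.

## 3. Existence: proof of (a)

**Coercivity.** We have $S\le1+\rho$ and
$$W=\tfrac12\rho^2+\tfrac12(n^2+m^2)+r(n+m)\ge\tfrac12\rho^2-\tfrac12\rho .$$
Hence
$$\mathcal F\ge\tfrac U2\rho^2-\big(\mu+T+\tfrac U2\big)\rho-T. \tag{4}$$

**The sign of $\alpha$.** Given a state, choose $c\in[0,1]$ with $c\int|\alpha|=|m|$, and replace $\alpha$ by $-c|\alpha|$. This preserves $\gamma$ and $r$, does not decrease $S$, and replaces $m$ by $-|m|$. By (1), $\mathcal F$ does not increase, and it strictly decreases if $r>0$ and $m>0$. So we may choose a minimizing sequence with $\alpha\le0$. For later use, we also see that
$$\text{every condensed minimizer has } m\le0. \tag{5}$$

**The weak limit.** For either problem, take a minimizing sequence $(x_k,y_k,\rho_k)$ with $\alpha_k\le0$, that is, with $x_k\le y_k$. By (4), $\rho_k$ is bounded. Hence so is $X_k+Y_k\le2\rho_k+1$. Along a subsequence,
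$$\rho_k\to\rho,\qquad (X_k,Y_k)\to(\bar X,\bar Y),\qquad (x_k,y_k)\rightharpoonup(x,y)\ \text{ weakly in }L^2\times L^2 .$$
Closed convex sets are weakly closed, and continuous convex functions on them are weakly lower semicontinuous [Br, Theorem 3.7 and Corollary 3.9]. Therefore
$$(x,y)\in\mathcal C,\qquad x\le y,\qquad X\le\bar X,\qquad Y\le\bar Y,\qquad K(x,y)\le\liminf_k K(x_k,y_k).$$

Both $(X,Y)$ and $(\bar X,\bar Y)$ lie in the convex region
$$\{(X',Y'):\ X'+Y'\le2\rho+1,\ X'\le Y'\}.$$
In particular, $(x,y,\rho)$ is a state. On this region $r\ge0$ and $m\le0$, so both derivatives in (3) are nonnegative. Integrating along the segment between the two points gives
$$W(X,Y,\rho)\le W(\bar X,\bar Y,\rho)=\lim_k W(X_k,Y_k,\rho_k).$$
Thus $\mathcal F(x,y,\rho)\le\liminf_k\mathcal F(x_k,y_k,\rho_k)$. In the canonical problem $\rho_k$ is constant, so the limit has the prescribed density. In both problems the limit is a minimizer. ∎

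## 4. Normal minimizers: proof of (b) and (d)

Let $(\gamma,\alpha,0)$ be a minimizer of either problem, and let $\rho$ be its density. We claim that
$$\rho\le J(T,\theta)+\frac{2\theta}{U}\qquad\text{for all }\theta\ge0. \tag{6}$$
Only $\theta=0$ is needed for Theorem A.

We may assume that $r':=\rho-J(T,\theta)$ is positive. Let $g=b_T(\varepsilon+\theta)$. The trial state $(g,0,r')$ has density $\rho$ and $W=\rho^2-\frac12r'^2$, whereas the minimizer has $W\ge\rho^2$. By (2),
$$K(g,0)+\theta(\rho-r')\le K(\gamma,0)+\theta\rho\le K(\gamma,\alpha)+\theta\rho .$$
It follows that
$$0\le\mathcal F(g,0,r')-\mathcal F(\gamma,\alpha,0)\le\theta r'-\tfrac U2r'^2,$$
which proves (6).

**Proof of (b).** If $T=0$, then (6) with $\theta=0$ gives $\rho=0$, so the minimizer is the vacuum.

Let $T>0$. Replacing $\alpha$ by $0$ does not increase $W=\rho^2+\frac12m^2$, and it strictly increases $S$ unless $\alpha=0$. Hence $\alpha=0$. The functional
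$$\gamma\mapsto\mathcal F(\gamma,0,0)=\int\big[(\varepsilon-\mu)\gamma-T\sigma(\gamma)\big]+Un^2$$
is strictly convex, and the canonical constraint is affine. So there is at most one normal minimizer.

In the grand canonical problem, we may raise $\gamma$ to $t>0$ on the set $Z=\{\gamma=0\}$. This changes $\mathcal F$ by $-T|Z|\sigma(t)+O(t)$. Since $\sigma(t)/t\to\infty$ as $t\downarrow0$, minimality forces $|Z|=0$. ∎

**Proof of (d).** By (6), a normal minimizer has $\rho\le J(T,0)$. This settles the canonical case.

In the grand canonical case we may also vary $r$ with $(\gamma,\alpha)$ fixed. The derivative is
$$\partial_r\mathcal F=U(r+m+2n)-\mu. \tag{7}$$
At a normal minimizer it is nonnegative, and $r=m=0$. Thus $\mu/(2U)\le\rho\le J(T,0)$. ∎

## 5. Condensed minimizers: proof of (c) and (e)

Let $(z,\rho)$, with $z=(x,y)$, be a minimizer of either problem with $r>0$. By (5), $m\le0$. With these values of $r$ and $m$, define the functions
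$$P=\varepsilon+2Ur,\qquad Q=\varepsilon-2Um,\qquad E=\sqrt{PQ}.$$
They are continuous, and positive for $p\neq0$. For $(u,v)\in\mathcal C$ let
$$L(u,v)=\int\Big[\tfrac12(Pu^2+Qv^2)-T\sigma(uv-\tfrac12)\Big].$$
Up to an additive constant, $L=K+Ur\|u\|_2^2-Um\|v\|_2^2$. In particular, $L$ is convex.

**The pair $z$ minimizes $L$.** Let $z'\in\mathcal C$ and $z_t=(1-t)z+tz'$. Along this segment, $X$ and $Y$ change by $O(t)$. Since $r>0$, it follows that $(z_t,\rho)$ is a state for small $t>0$. By (3) and convexity,
$$0\le\mathcal F(z_t,\rho)-\mathcal F(z,\rho)=L(z_t)-L(z)+O(t^2)\le t\big(L(z')-L(z)\big)+O(t^2).$$
Hence $L(z)\le L(z')$.

**Pointwise minimization.** The integrand of $L$ equals
$$\tfrac12\big(\sqrt P\,u-\sqrt Q\,v\big)^2+E\,uv-T\sigma(uv-\tfrac12).$$
By (2), for each $p\ne0$ it has a unique minimizer $z_*(p)$ in $\{u,v\ge0,\ uv\ge\frac12\}$. This minimizer is determined by $Pu^2=Qv^2$ and $uv-\frac12=b_T(E)$.

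For each $\delta>0$, the function $z_*$ is bounded on $\{\varepsilon\ge\delta\}$. We may therefore take $z'=z_*$ on this set and $z'=z$ elsewhere, which shows that $z=z_*$ on this set. Since $\delta$ is arbitrary,
$$Px^2=Qy^2,\qquad \beta-\tfrac12=b_T(E). \tag{8}$$

**Proof of (c).** The first equation in (8) gives
$$\alpha=\tfrac12(x^2-y^2)=-U(r+m)\,\frac{y^2}{P}.$$
If $r+m\le0$, then $\alpha\ge0$, so $r+m\ge r>0$, a contradiction. Therefore
$$r+m>0, \tag{9}$$
and $\alpha<0$. The constraint $\alpha^2\le\gamma(1+\gamma)$ now gives $\gamma>0$. ∎

**Proof of (e).** We have $E\le\frac12(P+Q)=\varepsilon+U(r-m)$. Since $\gamma\ge\beta-\frac12$, the second equation in (8) gives
$$n\ge\int b_T(E)\ge J\big(T,U(r-m)\big). \tag{10}$$
By (9), $r-m<2r\le2\rho$. So every condensed minimizer satisfies
$$\rho>n\ge J(T,2U\rho).$$

In the grand canonical problem, the derivative (7) vanishes. Together with (9) and $n+m\ge-\frac12$, this gives
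$$\mu>2Un\ge0,\qquad U(r-m)=\mu-2U(n+m)\le\mu+U .$$
So a condensed grand canonical minimizer requires $\mu>0$ and
$$\frac{\mu}{2U}>n\ge J(T,\mu+U).$$

Under the hypotheses of (e), there is therefore no condensed minimizer. By (a) and (b), there is exactly one minimizer, and it is normal. ∎

This completes the proof of Theorem A.

## 6. A by-product: proof of Theorem B

We write $\mathcal F_T$ to show the dependence on temperature. Let $f(T)$ be the minimum in the problem under consideration, and let $f_0(T)$ be the infimum over its normal states. Both are finite, and both are infima of affine functions of $T$. They are thus concave and continuous on $(0,\infty)$. Put $\Delta=f_0-f\ge0$.

**Step 1: the best normal state.** Let $\lambda=0$ in the canonical problem and $\lambda=1/(2U)$ in the grand canonical problem. For $T\ge T_1$, the equation
$$J(T,\theta)=\nu+\lambda\theta$$
has a unique solution $\theta_T\ge0$. By continuity and strict monotonicity of $J$, this solution is continuous in $T$ and positive for $T>T_1$.

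Set $g_T=b_T(\varepsilon+\theta_T)$ and $S_T=\int\sigma(g_T)$. Since $\sigma(g_T)\le1+T/\varepsilon$, dominated convergence shows that $S_T$ is continuous in $T$.

Every normal state satisfies
$$\mathcal F_T(\gamma,\alpha,0)\ge\int\big[(\varepsilon+\theta_T)\gamma-T\sigma(\gamma)\big]+\big[Un^2-(\mu+\theta_T)n\big],$$
with equality if $\alpha=0$. By (2), $g_T$ minimizes the integral. The last bracket is constant in the canonical problem. In the grand canonical problem it is minimal at $n=(\mu+\theta_T)/(2U)=\int g_T$.

Hence $f_0(T)=\mathcal F_T(g_T,0,0)$. In particular, for $T\ge T_1$, a normal minimizer exists if and only if $\Delta(T)=0$.

**Step 2: definition of $T_c$.** Suppose there were a normal minimizer at $T_1$. By Section 4, its density would be at least $\nu=J(T_1,0)$. Then (6) would give
$$\frac{J(T_1,0)-J(T_1,\theta)}{\theta}\le\frac2U\qquad\text{for all }\theta>0 .$$
By Fatou's lemma, $\int|b_{T_1}'(\varepsilon)|\le2/U$. This is impossible, because $|b'_{T_1}(\varepsilon(p))|\sim T_1|p|^{-4}$ as $p\to0$. So $\Delta(T_1)>0$.

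By Theorem A(e), $\Delta$ vanishes for large $T$. Let $T_c$ be its first zero in $[T_1,\infty)$. Then $T_c>T_1$. By Step 1 and Theorem A(d), all minimizers are condensed for $T<T_c$.

**Step 3: a condensed minimizer at $T>T_1$ has entropy $S<S_T$.** Let $N=b_T(E)$, with $E$ as in Section 5. By (8), $S=\int\sigma(N)$. The proof of (e) gives
$$\int N\le n<\nu\le\int g_T .$$

Regard $E$ as a function of $\varepsilon$. Then $dE/d\varepsilon=(P+Q)/(2E)\ge1$, so $E-\varepsilon$ is nondecreasing. The difference $N-g_T$ has the sign of $\theta_T-(E-\varepsilon)$. Hence there is $\varepsilon_*\in[0,12]$ such that $(\varepsilon-\varepsilon_*)(N-g_T)\le0$.

Since $\sigma$ is concave and $T\sigma'(g_T)=\varepsilon+\theta_T$, we obtain
$$T(S-S_T)\le\int(\varepsilon+\theta_T)(N-g_T)\le(\varepsilon_*+\theta_T)\int(N-g_T)<0 .$$

**Step 4: no condensation above $T_c$.** Suppose that a condensed minimizer with entropy $S$ exists at some $T>T_1$, and let $T_1\le T'<T$. Use this minimizer as a trial state at $T'$, and use $(g_{T'},0,0)$ as a trial state at $T$. This gives
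$$f(T')\le f(T)+(T-T')S,\qquad f_0(T)\le f_0(T')-(T-T')S_{T'} .$$
By Step 3 and the continuity of $S_{T'}$,
$$\Delta(T')-\Delta(T)\ge(T-T')(S_{T'}-S)>0\qquad\text{for $T'$ slightly below }T. \tag{11}$$

Now suppose that a condensed minimizer exists at some $T^*>T_c$. By (11), the maximum of $\Delta$ on $[T_c,T^*]$ is positive. It is therefore attained at some $T>T_c$, and the minimizers at this $T$ are condensed. Applying (11) there contradicts maximality.

So for $T>T_c$ every minimizer is normal, and Theorem A(b) gives uniqueness.

**Step 5: the jump.** For $T_1\le T<T_c$, (9) and (10) show that every minimizer satisfies
$$J(T,2Ur)\le n<\nu\le J(T,\theta_T).$$
Hence $r>\theta_T/(2U)$. As $T\uparrow T_c$, this lower bound tends to $\theta_{T_c}/(2U)>0$. ∎
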